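# Four collinear samples suffice: a short proof of fast kernelization for Line Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Huang, Kanj and Xia showed that an instance of Line Cover with $n$ points and parameter $k$ can be reduced to at most $k^2$ points by a Monte Carlo algorithm in time $O(n\log k+k^2\log^2k\,(\log\log k)^2)$ and space $O(k^2\log^2k)$. We give a much shorter proof, which also improves the time to $O(n\log k)$ and the space to $O(k^2)$. We list the lines through four points of a small random sample and take a majority vote over several samples. The proof uses the Szemerédi–Trotter theorem, two textbook algorithms for line arrangements, Markov's inequality and the union bound. The same argument reproves and sharpens their theorem on reporting rich lines.

## 1. Introduction

Let $S$ be a set of $n$ distinct points in the plane. **Line Cover** asks whether $S$ can be covered by at most $k$ lines. A line is **$\lambda$-rich** if it contains at least $\lambda$ points of $S$, and **Rich Lines** asks for all such lines.

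We work on a real RAM that can draw a uniformly random array index in constant time. All time and space bounds are worst-case bounds. We write $\log x$ for $\max\{1,\log_2x\}$.

### Previous results

A line with more than $k$ points belongs to every cover by at most $k$ lines. This observation reduces any instance of Line Cover to an equivalent one, called a *kernel*, with at most $k^2$ points; see Langerman and Morin [10]. Kratsch, Philip and Ray [9] showed that $O(k^{2-\varepsilon})$ points cannot be achieved in polynomial time unless the polynomial hierarchy collapses. Guibas, Overmars and Robert [7] solved Rich Lines deterministically in time $O(\min\{n^2,\frac{n^2}{\lambda}\log\frac n\lambda\})$.

The best previous running times that we know for both tasks are those of the Monte Carlo algorithms of Chen, Huang, Kanj and Xia [3, Theorems 4.1 and 3.4]. We know of no simpler proof of their bounds in the literature.

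| | Chen et al. [3] | This paper |
|---|---|---|
| Kernel, time | $O(n\log k+k^2\log^2k\,(\log\log k)^2)$ | $O(n\log k)$ |
| Kernel, space | $O(k^2\log^2k)$ | $O(k^2)$ |
| Kernel, one-sided error | $2/k^3$ | $2/k^3$ |
| Rich Lines, time for $\lambda\ge\ln n$ | $O(n\log\frac n\lambda+\frac{n^2}{\lambda^2}\log n\log\frac n\lambda)$ | $O(n\log\frac n\lambda+\frac{n^2}{\lambda^2}\log n)$ |
| Rich Lines, one-sided error | $3/n^2$ | $1/n^2$ |

### Our results

**Theorem 1.** *There is a randomized algorithm that, given an instance $(S,k)$ of Line Cover with $k\ge1$, returns an instance $(S',k')$ with $|S'|\le k^2$ and $k'\le k$. It reads $S$ once and uses $O(n\log k)$ time and $O(k^2)$ space. If $(S,k)$ is a no-instance, then so is $(S',k')$. If $(S,k)$ is a yes-instance, then so is $(S',k')$ with probability at least $1-2/k^3$.*

**Theorem 2.** *There is a randomized algorithm that, given $S$ and an integer $2\le\lambda\le n$, reports only $\lambda$-rich lines, and reports all of them with probability at least $1-1/n^2$. Its running time is $O(n^2)$ if $\lambda<\ln n$, and $O(n\log\frac n\lambda+\frac{n^2}{\lambda^2}\log n)$ otherwise.*

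These imply Theorems 4.1 and 3.4 of [3], respectively. The running time $O(n\log k)$ is the target named in [3], motivated by an $\Omega(n\log k)$ lower bound for deterministic algebraic computation trees [3, 6]. We do not revisit the lower bounds or the deterministic algorithm of [3].

### What is new, and why the proof is simpler

The Rich Lines algorithm of [3] samples pairs of points to generate candidate lines. It filters them with a second sample and Matoušek's incidence algorithm, and its analysis uses Chernoff bounds for sampling without replacement. On a batch of $2k^2$ points it costs $O(k^2\log^2k)$, one logarithm more than the batch can pay for. The kernelization therefore introduces a scale of "saturation levels", three stopping rules and an amortized analysis. It also uses dynamic planar point location [1] and a separate algorithm for $k\le15$.

We generate candidates differently. We sample $O(n/\lambda)$ points and list the lines through **four** of them. Halving the richness threshold multiplies the Szemerédi–Trotter bound by at most $2^3$, but divides the bound on the probability of four hits by $2^4$. So the poor lines contribute a convergent geometric series, and the list is short from the start.

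A batch now costs $O(k^2\log k)$, and the obvious kernelization is fast enough. The proof of Theorem 1 needs no second sample, Chernoff bound, Matoušek algorithm, saturation levels, amortization or dynamic data structure.

The other ingredients are familiar. Sampling candidates and then verifying them is the principle of RANSAC [5] and is also used in [3]. Working in batches of about $k^2$ points comes from [3, 6]. Dyadic summation of the Szemerédi–Trotter bound and amplification by majority vote are standard.

## 2. Three classical facts

**Fact A (Szemerédi–Trotter [12]).** *There is an absolute constant $c$ such that, for every set of $n$ points and every real $s>0$, at most $c\,(n^2/s^3+n/s)$ lines contain $\max\{s,2\}$ or more of the points.*

This is usually stated for integers $s\ge2$. The form above follows because the bound decreases in $s$.

**Fact B (constructing an arrangement [4]).** *Given $m$ points, we can list all lines through at least two of them, each with its number of points, in $O(m^2)$ time and space.*

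The non-vertical lines are the vertices of the dual line arrangement, which [4] constructs in $O(m^2)$ time. The vertical ones are found by sorting.

**Fact C (static point location [4, 8]).** *Given $n$ distinct points and $h$ distinct lines, we can list all incident point–line pairs in $O((n+h^2)\log h)$ time and $O(n+h^2)$ space.*

To do so, build the arrangement of the lines and a point-location structure for it, and locate each point in $O(\log h)$ time. A point that is not a vertex lies on at most one line. Each vertex holds at most one point, and the vertex degrees sum to $O(h^2)$.

## 3. Finding candidates

Throughout this section, $S$ is any set of $n$ points, $\lambda$ is an integer with $2\le\lambda\le n$, and
$$f=\frac{n^2}{\lambda^3}+\frac n\lambda .$$

A **trial** draws $m=\lfloor512\,n/\lambda\rfloor$ points of $S$ independently and uniformly, with replacement. It returns the list $R$ of lines that contain at least four distinct drawn points. By Fact B, a trial takes $O((n/\lambda)^2)$ time and space, including the removal of repeated points.

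**Lemma 3.** *Let $\lambda\ge4$.*

1. *Each $\lambda$-rich line is missing from $R$ with probability at most $1/32$.*
2. *$\mathbb E|R|\le Cf$ for an absolute constant $C$.*

*Proof.* (1) Fix a $\lambda$-rich line $\ell$, and imagine that the drawing continues forever. While at most three distinct points of $\ell$ have appeared, each draw gives a new one with probability at least $(\lambda-3)/n\ge\lambda/(4n)$. So the expected number of draws needed to see four is at most $16n/\lambda$. By Markov's inequality, more than $512n/\lambda$ draws are needed with probability at most $1/32$.

(2) By Fact A, the $\lambda$-rich lines contribute at most $cf$ to $|R|$. Put every other line through two points of $S$ in *class* $j\ge1$ if its number of points lies in $[\lambda/2^j,\,2\lambda/2^j)$. By Fact A with $s=\lambda/2^j$, class $j$ has at most $8^jcf$ lines.

A line of class $j$ is in $R$ only if some four draws all land on it. This has probability at most
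$$\binom m4\Big(\frac{2\lambda}{2^jn}\Big)^4\le\frac{1024^4}{16^j}.$$
Hence
$$\mathbb E|R|\le cf+1024^4\,cf\sum_{j\ge1}\frac{8^j}{16^j}=(1+1024^4)\,cf.\qquad\blacksquare$$

We have not tried to optimize the constants.

**Lemma 4.** *We can compute a set of $O(f)$ candidate lines that, with probability at least $1-1/n^2$, includes every $\lambda$-rich line. This takes $O((n/\lambda)^2\log n+f\log^2n)$ time and $O((n/\lambda)^2+f\log n)$ space in addition to the input.*

*Proof.* If $\lambda\le3$, then $f$ and $(n/\lambda)^2$ are both $\Theta(n^2)$, so we can apply Fact B to all of $S$. Otherwise do the following.

> Run $t=\lceil4\log_2n\rceil$ independent trials, replacing any list longer than $32Cf$ by the empty list. Return the lines that occur in more than $t/2$ of the lists.

*Size and cost.* The lists have at most $32Cft$ entries in total, so at most $64Cf$ lines are returned. The trials take $O(t(n/\lambda)^2)$ time and can share their workspace. We count occurrences by sorting the $O(f\log n)$ stored entries by their normalized equations, $y=ax+b$ or $x=a$. Since $f\le n^2$, sorting takes $O(f\log^2n)$ time.

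*Error.* Fix a $\lambda$-rich line. By Lemma 3(2) and Markov's inequality, a list is emptied with probability at most $1/32$. Together with Lemma 3(1), this shows that the line is missing from each list with probability at most $1/16$, independently across lists.

If the line is not returned, it is missing from some set of at least $t/2$ lists. There are at most $2^t$ such sets, so this has probability at most
$$2^t\cdot16^{-t/2}=2^{-t}\le n^{-4}.$$
A union bound over the at most $n^2$ rich lines completes the proof. $\blacksquare$

## 4. Proof of Theorem 1

If $n\le k^2$, return $(S,k)$. Otherwise start with an empty set $H$ of lines and an empty set $P$ of points. Read $S$ in blocks of $k^2$ points, the last block possibly smaller. For each block:

1. Add to $P$ the points of the block that lie on no line of $H$. If $|P|\le k^2$, skip steps 2 and 3.
2. Apply Lemma 4 to $P$ with $\lambda=k+1$. Let $L$ be the set of candidates that contain more than $k$ points of $P$. Add $L$ to $H$, and delete from $P$ the points covered by $L$.
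3. If $|H|>k$ or $|P|>k^2$, *reject*: stop and return the no-instance consisting of one point and parameter $0$.

After the last block, return $(P,\,k-|H|)$.

Between blocks we have $|H|\le k$ and $|P|\le k^2$, and $P$ is exactly the set of points read so far that $H$ does not cover. In particular, the output has at most $k^2$ points.

**Time and space.** In step 2 we have $k^2<|P|\le2k^2$, so
$$f=\frac{|P|^2}{(k+1)^3}+\frac{|P|}{k+1}\le6k.$$
Lemma 4 therefore returns $O(k)$ candidates in $O(k^2\log k)$ time and $O(k^2)$ space. The rest of steps 1 and 2 consists of finding the incidences between $O(k^2)$ points and $O(k)$ lines. Fact C does this from scratch within the same bounds. There are $\lceil n/k^2\rceil\le2n/k^2$ blocks, so the total time is $O(n\log k)$ and the space is $O(k^2)$.

**If the algorithm does not reject, its output is equivalent to its input.** Every line $\ell\in H$ has been verified to contain more than $k$ points of $S$. Any other line covers at most one of them. Hence every cover of $S$ by at most $k$ lines contains $H$. At the end, $P$ is the part of $S$ that $H$ does not cover, so $(S,k)$ is a yes-instance if and only if $(P,k-|H|)$ is. The only possible error is thus the rejection of a yes-instance.

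**A yes-instance is rarely rejected.** Let $K$ be a cover of $S$ with $|K|\le k$. As just shown, $H\subseteq K$ at all times, so $|H|>k$ never holds.

Say that a call to Lemma 4 *succeeds* if its candidates include every line with more than $k$ points of $P$. After step 2 with a successful call, every line contains at most $k$ points of $P$. Since $K$ covers $P$, we then have $|P|\le k^2$. So the algorithm rejects only if some call fails.

Each call uses fresh randomness. Conditioned on the past, it fails with probability at most $|P|^{-2}<k^{-4}$. A call that is not followed at once by rejection shrinks $P$, and so adds a new line to $H$. Hence there are at most $k+1$ calls, and the probability of rejection is at most $(k+1)/k^4\le2/k^3$. $\blacksquare$

## 5. Proof of Theorem 2

To verify candidates when $\lambda<\sqrt n$, we use the same published subroutine as [3]. It played no part in Theorem 1.

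**Fact D (Hopcroft's problem; Matoušek [11], see also [2, Section 2]).** *Given $n$ distinct points and $h$ distinct lines, we can count the points on each line in deterministic time $O\big(((nh)^{2/3}+n+h)\log(n+h)\big)$.*

Sharper bounds are known, but this one suffices.

If $\lambda<\ln n$, apply Fact B to $S$. Otherwise compute the candidates of Lemma 4, count the points of $S$ on each, and report those with at least $\lambda$ points. Correctness follows from Lemma 4, so only the running time remains.

Put $r=n/\lambda$, so that $f=r^2/\lambda+r$. Since $\lambda\ge\ln n$ and $r\log n\le r^2+\log^2n$, we have
$$f\log^2n=O(r^2\log n+\log^3n)=O(r^2\log n+n).$$
Thus Lemma 4 takes $O(r^2\log n+n)$ time. For the counting there are two cases.

- If $\lambda\ge\sqrt n$, then $f\le2r$ and $r^2\le n$. Fact C takes $O(n\log r)$ time.
- If $\lambda<\sqrt n$, then $f\le2r^2/\lambda$, so $nf\le2r^3$. Also $n<r^2$. Fact D takes $O(r^2\log n)$ time.

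In both cases the total is $O(n\log r+r^2\log n)$, as claimed. $\blacksquare$
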